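\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
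\title[Transfinite powers of the Dunford--Pettis ideal]{Transfinite powers of the Dunford--Pettis ideal\\ in $\B(L^1(0,1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the closed powers of the Dunford--Pettis ideal of $\B(L^1(0,1))$ decrease strictly at every countable ordinal and become stationary at $\omega_1$. Between any two consecutive countable powers there are $2^{\cc}$ closed ideals, and their quotient contains a contractively complemented isometric copy of $\ell^1(\cc;L^1(0,1))$. This extends Nasseri's separation of the ideal from its square and answers his question about higher powers. The separations hold in every finite measure space that is not purely atomic, which answers another of his questions. The proof combines a transfinite rank for null sets with ordered products of random triangular maps of the Cantor group. Finally, we find $2^{\cc}$ closed ideals between the representable operators and the terminal power, $2^{\cc}$ above the Dunford--Pettis operators, and $2^{\cc}$ small closed ideals.
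\end{abstract}
\maketitle

\section{Introduction and main results}

Nasseri \cite{N} recently proved that the closed square of the Dunford--Pettis ideal of $\B(L^1[0,1])$ is smaller than that ideal and larger than the ideal of representable operators. This gave the fourth proper large closed ideal sought by Johnson, Pisier and Schechtman \cite{JPS}. He also settled a problem of Johnson and Schechtman \cite{JS} by showing that the Dunford--Pettis ideal has no right approximate identity. Section~8 of \cite{N} leaves open whether the powers keep decreasing after the square, and whether the separation persists in nonseparable spaces. We answer both questions, and we determine the exact length of the transfinite sequence of powers.

Scalars are complex, $X=L^1[0,1]$, and $\cc=2^{\aleph_0}$. We write
\[
 \K\subseteq\W\subseteq\G\subseteq\D\subseteq\M
\]
for the compact, weakly compact, representable and Dunford--Pettis operators on $X$ and the largest proper ideal of $\B(X)$; see \cite[Introduction]{JPS}. An ideal is \emph{small} if it consists of strictly singular operators, which on $X$ means that it lies in $\W$. Otherwise it is \emph{large}. Define a decreasing family of closed two-sided ideals, indexed by the ordinals, by
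\[
 \I_0=\B(X),\qquad
 \I_{\xi+1}=\clspan\{SD:S\in\I_\xi,\ D\in\D\},\qquad
 \I_\xi=\bigcap_{\zeta<\xi}\I_\zeta\quad(\xi\text{ a limit}).
\]
Thus $\I_1=\D$, and $\I_n$ is the closed span of the products of $n$ Dunford--Pettis operators.

Call an inclusion $\J\subseteq\J'$ of closed ideals \emph{wide} if the power set of $\mathbb R$ order-embeds into the closed ideals between $\J$ and $\J'$. Since $\B(X)$ has cardinality $\cc$, a wide inclusion in $\B(X)$ has exactly $2^{\cc}$ intermediate closed ideals.

\begin{theorem}\label{thm:powers}
For every ordinal $1\leq\theta<\omega_1$ the following hold.
\begin{enumerate}
\item[(a)] There is a positive $R\in\I_\theta$ with $\|R\|=\dist(R,\I_{\theta+1})=1$.
\item[(b)] The quotient $\I_\theta/\I_{\theta+1}$ contains a contractively complemented isometric copy of the $\ell^1$-sum $\ell^1(\cc;L^1[0,1])$.
\item[(c)] The inclusion $\I_{\theta+1}\subseteq\I_\theta$ is wide.
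\end{enumerate}
Moreover, $\I_{\omega_1+1}=\I_{\omega_1}$, and $\G\subseteq\I_{\omega_1}$ is a wide inclusion.
\end{theorem}

For $\theta=1$, part (a) and a single complemented copy of $L^1[0,1]$ in (b) are in \cite[Theorem~1.2]{N}. Part (c) goes beyond that theorem already for $\theta=1$. Two shorter arguments treat the remaining classical inclusions.

\begin{theorem}\label{thm:outer}
The inclusions $\D\subseteq\M$ and $\K\subseteq\W$ are wide. In particular, $\B(L^1[0,1])$ has exactly $2^{\cc}$ small closed ideals.
\end{theorem}

We therefore have a strictly increasing chain
\[
 \K\subsetneq\W\subsetneq\G\subsetneq\I_{\omega_1}\subsetneq\cdots\subsetneq\I_{\omega+1}\subsetneq\I_\omega\subsetneq\cdots\subsetneq\I_3\subsetneq\I_2\subsetneq\D\subsetneq\M .
\]
Every step is wide except $\W\subsetneq\G$, where it is known that no closed ideal intervenes. A continuum of small closed ideals was constructed in \cite{JPS}. By \cite[Section~4]{JPS}, distinct small closed ideals of $\B(L^1)$ dualize to distinct small closed ideals of $\B(L^\infty)$. Hence $\B(\ell^\infty)$ also has at least $2^{\cc}$ small closed ideals.

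The case $\theta=1$ of the next consequence is \cite[Theorem~1.1]{N}.

\begin{corollary}[Approximate identities]\label{cor:ai}
A closed ideal $\J\subseteq\D$ with a left or right approximate identity, bounded or not, is contained in $\I_{\omega_1}$. In particular, no $\I_\theta$ with $1\leq\theta<\omega_1$ has one. The operator of Theorem~\ref{thm:powers}(a) satisfies
\[
 \|R-RT\|\geq1\quad(T\in\D),\qquad \|R-TR\|\geq1\quad(T\in\I_\theta).
\]
\end{corollary}
\begin{proof}
An approximate identity gives $\J\subseteq\clspan\,\J\D$, so $\J\subseteq\I_\xi$ for all $\xi$ by induction. The products $RT$ and $TR$ in the display belong to $\I_{\theta+1}$.
\end{proof}

Acuaviva \cite{Ac} has constructed new complemented subspaces of $L^1$ from biased product measures, and has announced that $\B(X)$ has $2^{\cc}$ closed ideals. We know this work only through the account in \cite{N}, and we claim no priority for the total count. That account does not say where his ideals lie, so they may overlap with some of ours. Ideals generated by projections, however, cannot give Theorem~\ref{thm:powers}(c) or the small ideals of Theorem~\ref{thm:outer}. Every Dunford--Pettis projection belongs to $\I_{\omega_1}$, and every weakly compact projection on $X$ has finite rank.

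Several ingredients come from earlier work. Testing products of Dunford--Pettis operators against a thin set by means of their operator measures is Nasseri's idea. His thin set is Varopoulos's independent set \cite{V}, whose translates are almost disjoint, and he uses it as Ghandehari \cite{Gh} did for the Rajchman algebra. Lemma~\ref{lem:random} is a finite analogue of that set, proved by the usual random choice (compare \cite{AR}). Producing $2^{\cc}$ ideals from lacunary blocks and an almost disjoint family follows Johnson and Schechtman \cite{JS21}. The new ingredients in Theorem~\ref{thm:powers} are a transfinite rank that replaces almost disjointness, and a family of noncommuting random maps that realizes every countable rank. Translation averaging is not used.

Sections~\ref{sec:measures} and~\ref{sec:rank} establish the obstruction, and Section~\ref{sec:maps} constructs the operators. Theorem~\ref{thm:powers} is proved in Sections~\ref{sec:countable}--\ref{sec:terminal} and Theorem~\ref{thm:outer} in Section~\ref{sec:outer}. Section~\ref{sec:transfer} treats nonseparable spaces.

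\section{Operator measures and a coincidence lemma}\label{sec:measures}

A \emph{Cantor group} is a countably infinite product of copies of $\Z_2$. We realize $X$ as $L^1(\Delta,m)$, where $\Delta$ is a Cantor group and $m$ is its Haar probability.

We recall the standard representation of operators on $L^1$; see \cite{Ka} and \cite[Section~4]{N}. Each $T\in\B(X)$ has a unique complex Borel measure $\Gamma_T$ on $\Delta^2$, and an almost everywhere unique Borel kernel $(\nu_y^T)_{y\in\Delta}$ of measures on $\Delta$, such that
\[
 \int g\,Tf\,dm=\int g(x)f(y)\,d\Gamma_T(x,y),\qquad d\Gamma_T(x,y)=d\nu^T_y(x)\,dm(y)
\]
for bounded Borel $f,g$. One has $\|\Gamma_T\|\leq\operatorname*{ess\,sup}_y\|\nu_y^T\|=\|T\|$. The modulus $|T|$ has measure $|\Gamma_T|$ and kernel $|\nu_y^T|$. In particular, the first marginal of $|\Gamma_T|$ is absolutely continuous. Finally, $|ST|\leq|S||T|$, that is,
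\begin{equation}\label{eq:compose}
 |\nu_y^{ST}|\leq\int|\nu_z^S|\,d|\nu_y^T|(z)\qquad\text{for almost every }y.
\end{equation}

By uniform integrability, $T\in\D$ if and only if $T$ maps the unit ball of $L^\infty$ to a relatively compact subset of $L^1$. Thus an operator on $X$ that is compact on $L^2$ is Dunford--Pettis.

We say that $T$ \emph{avoids} a Borel set $E\subseteq\Delta^2$ if $|\Gamma_T|(E)=0$. The operators avoiding $E$ form a closed subspace. Fix a family $\A$ of $\cc$ infinite subsets of $\N$ with pairwise finite intersections.

\begin{lemma}\label{lem:wide}
Let $\J\subseteq\J'$ be closed ideals and let $T_A\in\J'$ for $A\in\A$. Suppose that for each $A$ some closed subspace omits $T_A$ but contains $\J$ and all $UT_BV$ with $B\in\A\setminus\{A\}$ and $U,V\in\B(X)$. Then $\J\subseteq\J'$ is wide.
\end{lemma}
\begin{proof}
For $\mathcal S\subseteq\A$, take the closed ideal generated by $\J$ and $\{T_B:B\in\mathcal S\}$. It increases with $\mathcal S$, and it contains $T_A$ exactly when $A\in\mathcal S$.
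\end{proof}

For $c\geq1$, call $U\in\B(X)$ \emph{$c$-tame} if $U\geq0$, $\|U\|\leq1$ and $U1\leq c$. By interpolation, such an operator has norm at most $c$ on every $L^p$.

\begin{lemma}\label{lem:tame}
Let $R\geq0$. If $URV$ avoids $E$ for all $c\geq1$ and all $c$-tame $U,V$, then it avoids $E$ for all $U,V\in\B(X)$.
\end{lemma}
\begin{proof}
Since $|URV|\leq|U|R|V|$, we may assume that $U,V$ are positive contractions. Put $U_cf=1_{\{U1\leq c\}}Uf$ and define $V_c$ likewise. These operators are $c$-tame and converge strongly to $U$ and $V$. As $0\leq U_cRV_c\leq URV$,
\[
 \|\Gamma_{URV}-\Gamma_{U_cRV_c}\|=\|URV1-U_cRV_c1\|_1\longrightarrow0.\qedhere
\]
\end{proof}

The next lemma extends the atomlessness of Dunford--Pettis kernels in \cite[Lemma~4.1]{N}. Its proof is a form of Wiener's lemma.

\begin{lemma}[Coincidence sets]\label{lem:coincidence}
Let $W$ be a Cantor group and $Z\subseteq\Delta$ a Borel set. Let $u:Z\to W$ and $v:\Delta\to W$ be Borel maps, with $m(u^{-1}(w))=0$ for every $w\in W$. Then every $D\in\D$ avoids
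\[
 N=\{(z,y)\in Z\times\Delta:u(z)=v(y)\}.
\]
\end{lemma}
\begin{proof}
It suffices to show that $\Gamma_D(N\cap(F\times F'))=0$ for Borel $F\subseteq Z$ and $F'\subseteq\Delta$. Let $\mathcal X_n$ consist of the $2^n$ characters of $W$ that depend on the first $n$ coordinates. The averages $2^{-n}\sum_{\chi\in\mathcal X_n}\chi(w)\chi(w')$ converge boundedly to $1_{\{w=w'\}}$. Hence
\begin{equation}\label{eq:wiener}
 \Gamma_D(N\cap(F\times F'))=\lim_n2^{-n}\sum_{\chi\in\mathcal X_n}\int_F(\chi\circ u)\,D(1_{F'}\,\chi\circ v)\,dm.
\end{equation}
Given $\eps>0$, all the functions $D(1_{F'}\,\chi\circ v)$ lie within $\eps$ of a finite set $\{f_1,\dots,f_l\}\subseteq L^1$. The measures $\mu_i=u_*(1_Ff_im)$ are atomless. By the Cauchy--Schwarz and Plancherel formulas,
\[
 \Bigl(2^{-n}\sum_{\chi\in\mathcal X_n}\Bigl|\int\chi\,d\mu_i\Bigr|\Bigr)^2\leq\sum_C|\mu_i(C)|^2\leq\|\mu_i\|\max_C|\mu_i|(C)\longrightarrow0,
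\]
where $C$ runs over the cylinders of length $n$. So \eqref{eq:wiener} has modulus at most $\eps$.
\end{proof}

\section{Rank systems and the power-ideal obstruction}\label{sec:rank}

Let $\theta$ be a countable ordinal and $W$ a Cantor group. A \emph{rank system} of height $\theta$ is a family of sets $C_t(w)\subseteq\Delta$, for $t\leq\theta$ and $w\in W$, such that each set $\{(x,w):x\in C_t(w)\}$ is Borel and
\begin{enumerate}
\item[(R1)] $m(C_t(w))=0$ for all $t$ and $w$;
\item[(R2)] if $w\ne w'$, then $C_t(w)\cap C_t(w')$ is covered by countably many sets $C_r(v)$ with $r<t$.
\end{enumerate}
For $t=0$, condition (R2) says that the sets $C_0(w)$ are disjoint. The model to keep in mind is the family of $t$-dimensional affine subspaces. We show that each Dunford--Pettis factor raises the rank of the kernel by at least one.

\begin{proposition}\label{prop:rank}
Let $t\leq\theta$ and $T\in\I_{t+1}$. For almost every $y$, the measure $|\nu_y^T|$ vanishes on all the sets $C_t(w)$, $w\in W$.
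\end{proposition}
\begin{proof}
We use induction on $t$. The operators with the stated property form a closed subspace, so we may take $T=SD$ with $S\in\I_t$ and $D\in\D$.

For each of the countably many $r<t$ we have $S\in\I_{r+1}$. After changing the kernel on a null set, we may therefore assume that every $|\nu_z^S|$ vanishes on all $C_r(v)$ with $r<t$. By (R2), the sets $C_t(w)$ are then pairwise disjoint modulo $|\nu_z^S|$. Hence the Borel set
\[
 H=\{(z,w)\in\Delta\times W:|\nu_z^S|(C_t(w))>0\}
\]
has a countable section over each $z$. By the Lusin--Novikov theorem \cite[Theorem~18.10]{Ke}, $H$ is the union of the graphs of countably many Borel maps $u_i:Z_i\to W$ with Borel domains. For fixed $w$, condition (R1) gives
\[
 \int|\nu_z^S|(C_t(w))\,dm(z)=|\Gamma_S|(C_t(w)\times\Delta)=0.
\]
Thus every fibre $u_i^{-1}(w)$ is null.

Let $v:\Delta\to W$ be any Borel map. By \eqref{eq:compose},
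\[
 \int|\nu_y^T|(C_t(v(y)))\,dm(y)\leq\int|\nu_z^S|(C_t(v(y)))\,d|\Gamma_D|(z,y).
\]
The integrand on the right vanishes unless $z\in Z_i$ and $u_i(z)=v(y)$ for some $i$. By Lemma~\ref{lem:coincidence}, both integrals are zero.

Finally, let $Y$ be the analytic set of those $y$ for which $|\nu_y^T|(C_t(w))>0$ for some $w$. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke} selects such a $w$ measurably. So there is a Borel map $v$ with $|\nu_y^T|(C_t(v(y)))>0$ for almost every $y\in Y$. The preceding paragraph gives $m(Y)=0$.
\end{proof}

\section{Ordered products of random triangular maps}\label{sec:maps}

\begin{lemma}\label{lem:random}
Let $F$ be a finite nonempty set, $q\in\N$ and $\eps>0$. For every large $d$ there are $a(p,i)\in\Z_2^d$, indexed by $F\times\{1,\dots,d^2\}$, such that
\begin{enumerate}
\item[(i)] distinct sets of at most $q$ indices give distinct sums;
\item[(ii)] the number of these sums is at most $\eps2^d$;
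\item[(iii)] $|d^{-2}\sum_i\chi(a(p,i))|\leq\eps$ for every $p\in F$ and every character $\chi\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $(1+|F|d^2)^q$ sets of at most $q$ indices, which gives (ii). Choose the elements independently and uniformly. Then (i) fails with probability at most $(1+|F|d^2)^{2q}2^{-d}$. By Hoeffding's inequality, (iii) fails with probability at most $2|F|2^de^{-\eps^2d^2/2}$. Both bounds tend to zero.
\end{proof}

Let $L$ be a nonempty countable linearly ordered set, written as the union of nonempty finite sets $L_1\subseteq L_2\subseteq\cdots$. We choose groups $\Delta_k=\Z_2^{d_k}$ recursively. Put
\[
 \Delta_{<k}=\Delta_1\times\dots\times\Delta_{k-1},\qquad \eps_k=2^{-k}|\Delta_{<k}|^{-1},
\]
and apply Lemma~\ref{lem:random} with $F=L_k\times\Delta_{<k}$, $q=2|L_k|$ and $\eps=\eps_k$. This gives $d_k\geq2$ and elements
\[
 a_k(t,u,i)\in\Delta_k\qquad(t\in L_k,\ u\in\Delta_{<k},\ 1\leq i\leq d_k^2).
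\]
Let $\Sigma_k$ be the set of sums over at most $2|L_k|$ indices, so that $|\Sigma_k|\leq\eps_k|\Delta_k|$. Let $\Delta=\prod_k\Delta_k$, and write $x_{<k}=(x_1,\dots,x_{k-1})$.

Fix an infinite set $A\subseteq\N$. Let $\Delta_A$ be the subgroup of points vanishing off $A$, and let $x\mapsto x_A$ be the coordinate projection onto it. Give
\[
 \Omega_A=\prod_{k\in A}\{1,\dots,d_k^2\}^{L_k}
\]
the uniform product probability $\PP_A$. For $\omega\in\Omega_A$ and $t\in L$, define $\phi_t^\omega:\Delta_A\to\Delta_A$ by
\[
 \phi_t^\omega(w)_k=
 \begin{cases}
 w_k+a_k(t,w_{<k},\omega_{k,t})&\text{if }k\in A\text{ and }t\in L_k,\\
 w_k&\text{otherwise.}
 \end{cases}
\]
For each $n$, this map induces a permutation of the possible values of the first $n$ coordinates. That permutation is the identity when $t\notin L_n$. Consequently, for $I\subseteq L$, the compositions
\[
 \phi^\omega_{t_1}\circ\dots\circ\phi^\omega_{t_p},\qquad I\cap L_n=\{t_1<\dots<t_p\},
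\]
stabilize in every coordinate as $n\to\infty$. Their limit $\Phi_I^\omega$ is a homeomorphism of $\Delta_A$ preserving Haar measure, and $\Phi_I^\omega(w)$ is jointly continuous in $(\omega,w)$.

Write $I<I'$ if every element of $I$ precedes every element of $I'$, and put $I_{>t}=\{s\in I:s>t\}$. The definition gives
\begin{align}
 \Phi^\omega_{I\cup I'}&=\Phi^\omega_I\circ\Phi^\omega_{I'}&&(I<I'),\label{eq:flow}\\
 \Phi_I^\omega(w)_k&=w_k+\sum_{t\in I\cap L_k}a_k\bigl(t,\Phi^\omega_{I_{>t}}(w)_{<k},\omega_{k,t}\bigr)&&(k\in A).\label{eq:coordinate}
\end{align}

Let $P_Af$ be the average of $f$ over the coordinates outside $A$, viewed as a function on $\Delta_A$. Define
\[
 K_I^\omega f(x)=(P_Af)\bigl((\Phi_I^\omega)^{-1}(x_A)\bigr),\qquad
 R_I^Af=\int K_I^\omega f\,d\PP_A(\omega).
\]
These are positive contractions on $L^1$ and $L^2$, and they fix the constants. The operator $K_I^\omega$ involves only the variables $\omega_{k,t}$ with $t\in I$. Hence \eqref{eq:flow} and independence give
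\begin{equation}\label{eq:product}
 R^A_{I\cup I'}=R^A_IR^A_{I'}\qquad(I<I').
\end{equation}

Decompose $L^2=\bigoplus_{k\geq0}H_k$. Here $H_0$ consists of the constants, and $H_k$ is spanned by the characters whose last nontrivial coordinate is the $k$th.

\begin{lemma}\label{lem:spectral}
The operator $R_I^A$ preserves each $H_k$. For $k\geq1$, it vanishes on $H_k$ if $k\notin A$, and it has norm at most $\eps_k$ there if $I\cap L_k\ne\emptyset$. In particular, $R_I^A\in\D$ whenever $I\ne\emptyset$.
\end{lemma}
\begin{proof}
Since the decomposition is orthogonal, we may work with the adjoint
\[
 (R_I^A)^*g(y)=\int(P_Ag)(\Phi_I^\omega(y_A))\,d\PP_A(\omega).
\]
It fixes $H_0$. If $k\geq1$ and $k\notin A$, then $P_AH_k=0$. If $k\in A$, write $g\in H_k$ as $\sum_{\chi\ne1}h_\chi(x_{<k})\chi(x_k)$. The first $k-1$ coordinates of the maps $\Phi^\omega$ do not involve the variables $\omega_{k,t}$. Using \eqref{eq:coordinate} and integrating over those variables first, we obtain
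\[
 (R_I^A)^*g(y)=\sum_{\chi\ne1}\chi(y_k)\int(P_Ah_\chi)(\Phi_I^\omega(y_A)_{<k})\,b_\chi(\omega,y)\,d\PP_A(\omega),
\]
where
\[
 b_\chi(\omega,y)=\prod_{t\in I\cap L_k}d_k^{-2}\sum_i\chi\bigl(a_k(t,\Phi^\omega_{I_{>t}}(y_A)_{<k},i)\bigr).
\]
Each integral depends only on $y_{<k}$, so $H_k$ is preserved. If $I\cap L_k\ne\emptyset$, then $|b_\chi|\leq\eps_k$. As $\Phi_I^\omega$ preserves measure, the coefficient of $\chi(y_k)$ then has $L^2$ norm at most $\eps_k\|h_\chi\|_2$. Orthogonality gives the norm bound. A nonempty $I$ meets $L_k$ for all large $k$, so $R_I^A$ is compact on $L^2$.
\end{proof}

Put $R^A=R_L^A$. The probability $\Gamma_{R^A}$ is carried by the compact set
\[
 E^A=\{(x,y):x_A=\Phi_L^\omega(y_A)\text{ for some }\omega\in\Omega_A\}.
\]
By \eqref{eq:coordinate},
\begin{equation}\label{eq:thin}
 E^A\subseteq F_k:=\{(x,y):x_k+y_k\in\Sigma_k\}\qquad(k\in A).
\end{equation}

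\begin{lemma}\label{lem:lacunary}
If $A,B\in\A$ are distinct, then $UR^BV$ avoids $E^A$ for all $U,V\in\B(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tame} we may take $U,V$ to be $c$-tame. Let $k\in A\setminus B$, and let $P_{<k}$ be the conditional expectation onto the first $k-1$ coordinates. Write $R^B=R'+R''$ with $R'=R^BP_{<k}$. Since $R^B$ vanishes on $H_k$, Lemma~\ref{lem:spectral} gives
\[
 \|R''\|_{L^2\to L^2}\leq\eps_{k+1}\leq2^{-k}|\Delta_k|^{-1}.
\]
Also $0\leq R'f\leq|\Delta_{<k}|\,\|f\|_1$ for $f\geq0$.

For $b\in\Delta_k$, let $e_b$ and $g_b$ be the indicators of $\{x_k=b\}$ and $\{x_k\in b+\Sigma_k\}$. Then $0\leq UR'Ve_b\leq c|\Delta_{<k}|/|\Delta_k|$ and $\int g_b\,dm\leq\eps_k$. Therefore
\[
 \Gamma_{UR^BV}(F_k)=\sum_{b\in\Delta_k}\int g_b\,UR^BVe_b\,dm
 \leq c|\Delta_{<k}|\eps_k+c^2|\Delta_k|\eps_{k+1}\leq2c^22^{-k}.
\]
Now use \eqref{eq:thin} and let $k\to\infty$ in $A\setminus B$.
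\end{proof}

\section{The countable powers and their quotients}\label{sec:countable}

Fix $1\leq\theta<\omega_1$, and carry out the construction with $L=[0,\theta)$ and $0\in L_1$. For $A\in\A$, $t\leq\theta$ and $w\in\Delta_A$, put
\[
 C_t(w)=\{x\in\Delta:x_A=\Phi^\omega_{[0,t)}(w)\text{ for some }\omega\in\Omega_A\}.
\]
Each increment in \eqref{eq:coordinate} records the position from which it was taken. This is what makes the following lemma work at limit ordinals.

\begin{lemma}\label{lem:system}
The sets $C_t(w)$ form a rank system of height $\theta$, with $W=\Delta_A$.
\end{lemma}
\begin{proof}
The set $\{(x,w):x\in C_t(w)\}$ is compact. On $C_t(w)$ we have $x_k\in w_k+\Sigma_k$ for every $k\in A$, which gives (R1). Condition (R2) is clear for $t=0$.

Let $t\geq1$ and $w\ne w'$. Fix $j$ with $w_j\ne w_j'$, and put
\[
 r=\max\bigl(L_j\cap[0,t)\bigr)<t.
\]
Suppose that $x_A=\Phi^\omega_{[0,t)}(w)=\Phi^{\omega'}_{[0,t)}(w')$, and let $v=\Phi^\omega_{[r,t)}(w)$. By \eqref{eq:flow}, $x\in C_r(v)$. We show that the coordinates $v_k$ with $k>j$ do not depend on $x,\omega,\omega'$. There are then only finitely many possible points $v$, which proves (R2).

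If $k\notin A$, then $v_k=0$. For $k\in A$ with $k>j$, consider the set of indices
\[
 M=\bigl\{\bigl(s,\Phi^\omega_{(s,t)}(w)_{<k},\omega_{k,s}\bigr):s\in L_k,\ s<t\bigr\}.
\]
Define $M'$ in the same way from $w'$ and $\omega'$, and let $N$ be the symmetric difference of $M$ and $M'$. By \eqref{eq:coordinate}, the sum of $a_k$ over $N$ equals $w_k+w_k'$. Since $|N|\leq2|L_k|$, Lemma~\ref{lem:random}(i) shows that $N$ is determined by $w$ and $w'$.

If $s\geq r$, the interval $(s,t)$ misses $L_j$, so the maps $\Phi_{(s,t)}$ leave the $j$th coordinate unchanged. Hence a triple $(s,u,i)$ with $s\geq r$ has $u_j=w_j$ if it lies in $M$, and $u_j=w_j'$ if it lies in $M'$. It follows that
\[
 \{(s,u,i)\in M:s\geq r\}=\{(s,u,i)\in N:s\geq r,\ u_j=w_j\}.
\]
The right side is determined by $w$ and $w'$. By \eqref{eq:coordinate}, the sum of $a_k$ over the left side is $v_k+w_k$. This proves the claim.
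\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(a)--(c)]
First, $R^A_{[0,t)}\in\I_t$ for all $t\leq\theta$, by induction on $t$. This is trivial for $t=0$. At a successor, use $R^A_{[0,t+1)}=R^A_{[0,t)}R^A_{\{t\}}$ and Lemma~\ref{lem:spectral}. At a limit $t$, we have $R^A_{[0,t)}=R^A_{[0,r)}R^A_{[r,t)}\in\I_r$ for every $r<t$. In particular, $R^A\in\I_\theta$.

If $T\in\I_{\theta+1}$, then Lemma~\ref{lem:system} and Proposition~\ref{prop:rank} give
\begin{equation}\label{eq:avoid}
 |\Gamma_T|(E^A)=\int|\nu_y^T|(C_\theta(y_A))\,dm(y)=0.
\end{equation}
Hence $\|R^A-T\|\geq|\Gamma_{R^A-T}|(E^A)=1$, which proves (a). Part (c) follows from \eqref{eq:avoid} and Lemmas~\ref{lem:lacunary} and~\ref{lem:wide}, using the subspace of operators that avoid $E^A$.

For (b), suppose that $x_A=\Phi_L^\omega(y_A)$. By \eqref{eq:coordinate} and Lemma~\ref{lem:random}(i), $x_k+y_k$ determines $(\omega_{k,t})_{t\in L_k}$ for each $k\in A$. This defines a continuous map $\eta_A:E^A\to\Omega_A$, and $\Gamma_{K_L^\omega}$ is a probability carried by $\eta_A^{-1}(\omega)$. For $f\in L^1(\PP_A)$, define the strong integral
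\[
 R^A[f]=\int f(\omega)K_L^\omega\,d\PP_A(\omega).
\]
Then
\[
 \|R^A[f]\|\leq\|f\|_1,\qquad
 \Gamma_{R^A[f]}=(f\circ\eta_A)\Gamma_{R^A},\qquad
 (\eta_A)_*\Gamma_{R^A[f]}=f\,\PP_A.
\]
If $f$ depends on finitely many coordinates, then $f\circ\eta_A$ agrees on $E^A$ with a finite sum of bounded functions $g(x)h(y)$. In that case $R^A[f]$ is a finite sum of products of $R^A$ with multiplication operators, and so lies in $\I_\theta$. By density, $R^A[f]\in\I_\theta$ for all $f$.

Given $T\in\I_\theta$, take the part of $\Gamma_T$ that is absolutely continuous with respect to $\Gamma_{R^A}$, and push it forward by $\eta_A$. Let $\Theta_A(T)\in L^1(\PP_A)$ be the density of the result. The measures $\Gamma_{R^A}$, $A\in\A$, are mutually singular by Lemma~\ref{lem:lacunary}. Hence
\[
 \sum_{A\in\A}\|\Theta_A(T)\|_1\leq\|T\|,\qquad
 \Theta_A(R^A[f])=f,\qquad \Theta_A(R^B[f])=0\quad(B\ne A).
\]
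By \eqref{eq:avoid}, each $\Theta_A$ vanishes on $\I_{\theta+1}$. Thus the contraction
\[
 \Bigl(\bigoplus_{A\in\A}L^1(\PP_A)\Bigr)_{\ell^1}\longrightarrow\I_\theta/\I_{\theta+1},\qquad
 (f_A)\longmapsto\sum_AR^A[f_A]+\I_{\theta+1},
\]
has a contractive left inverse. Each $L^1(\PP_A)$ is isometric to $L^1[0,1]$, and (b) follows.
\end{proof}

\section{The terminal power ideal}\label{sec:terminal}

The next two propositions complete the proof of Theorem~\ref{thm:powers}.

\begin{proposition}
One has $\G\subseteq\I_{\omega_1}$, and this inclusion is wide.
\end{proposition}
\begin{proof}
Every operator in $\G$ factors through $\ell^1$, and is therefore a product of two operators in $\G\subseteq\D$ \cite[Lemma~5.1]{N}. By induction, $\G\subseteq\I_\xi$ for all $\xi$.

Apply the construction of Section~\ref{sec:maps} with $L=\mathbb Q$. Every infinite interval of $\mathbb Q$ is the union of two infinite intervals $I<I'$. By \eqref{eq:product}, Lemma~\ref{lem:spectral} and induction on $\xi$, the operators $R_I^A$, for all infinite intervals $I$, belong to every $\I_\xi$. So $R^A\in\I_{\omega_1}$.

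A representable operator has $\Gamma_T\ll m\times m$. It therefore avoids $E^A$, which is null by \eqref{eq:thin}. Lemmas~\ref{lem:lacunary} and~\ref{lem:wide} finish the proof.
\end{proof}

Stabilization follows from a boundedness argument of a kind familiar in the theory of inductive definitions; compare \cite{CM}. We use the fact that the well-orders do not form an analytic subset of the Polish space of strict linear orders on $\N$ \cite[Section~27.C]{Ke}.

\begin{proposition}
One has $\I_{\omega_1+1}=\I_{\omega_1}$.
\end{proposition}
\begin{proof}
Since $X$ is isomorphic to $X^n$, there are $J_i,Q_i\in\B(X)$, $i\leq n$, with $Q_iJ_j=\delta_{ij}\Id$. Then $\sum S_iD_i=(\sum S_iQ_i)(\sum J_iD_i)$. So every member of $\I_{\xi+1}$ is a norm limit of single products $SD$ with $S\in\I_\xi$ and $D\in\D$.

The Borel sets of the strong operator topology make $\B(X)$ a standard Borel space, on which the norm and the algebra operations are Borel. The set $\D$ is Borel. Indeed, let $P_n$ be the dyadic conditional expectations and let $(f_i)$ be $L^1$-dense in the unit ball of $L^\infty$. Then $T\in\D$ exactly when $\sup_i\|Tf_i-P_nTf_i\|_1\to0$.

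Fix $T\in\I_{\omega_1}$. Given a linear order $\prec$ on $\N$, call a finite sequence $s=((n_1,j_1),\dots,(n_l,j_l))$ in $\N^2$ \emph{admissible} if $n_1\succ\dots\succ n_l$. For $l\geq1$, let $s^-$ be $s$ without its last term. Call $\prec$ \emph{good} if there are $S_s\in\B(X)$ and $D_s\in\D$, indexed by the finite sequences, such that $S_\emptyset=T$ and
\begin{equation}\label{eq:tree}
 \|S_{s^-}-S_sD_s\|<1/j_l\qquad\text{for every nonempty admissible }s.
\end{equation}
The good orders are the projection of a Borel set, so they form an analytic set.

Every well-order is good. To see this, let $|n|<\omega_1$ be the rank of $n$ in the well-order. By recursion on $l$, choose $S_s\in\I_{|n_l|}$ and $D_s\in\D$ satisfying \eqref{eq:tree}. This is possible because $S_{s^-}\in\I_{|n_l|+1}$: either $S_{s^-}=T$, or $|n_{l-1}|>|n_l|$.

Some good order is therefore not a well-order. Fix an infinite sequence $n_1\succ n_2\succ\cdots$ in it. Let $\mathcal F$ consist of the operators $S_s$ with $s=((n_1,j_1),\dots,(n_l,j_l))$, for all $l\geq0$ and all $j_1,\dots,j_l$. By \eqref{eq:tree}, $\mathcal F$ lies in the norm closure of $\mathcal F\D$. Induction gives $\mathcal F\subseteq\I_\xi$ for every ordinal $\xi$. Since $T\in\mathcal F$, we have $T\in\I_{\omega_1+1}$.
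\end{proof}

\section{Ideals above $\D$ and small ideals}\label{sec:outer}

Theorem~\ref{thm:outer} consists of the two propositions in this section. The first uses convolution by biased coins, studied on $L^1$ by Rosenthal \cite{Ro}. We need Bonami's inequality \cite{Bo} in the following form. For $0<\rho<1$, convolution by the product probability on $\{-1,1\}^\N$ whose coordinates all have mean $\rho$ is a contraction from $L^{1+\rho}$ to $L^{1+1/\rho}$.

\begin{proposition}
The inclusion $\D\subseteq\M$ is wide.
\end{proposition}
\begin{proof}
Take $\Delta=\{-1,1\}^\N$. Put
\[
 \rho_k=\frac14+\frac1{4k},\qquad \tau_k=\frac{\rho_k+\rho_{k+1}}2,\qquad p_k=1+\rho_{k+1}.
\]
As $s\to0$,
\[
 \tau_ks^2-s^4-\frac2{p_k}\log\frac{(1+s)^{p_k}+(1-s)^{p_k}}2=(\tau_k-\rho_{k+1})s^2+O(s^4).
\]
Choose $s_k\in(0,1/2)$ at which the left side has a positive value $\kappa_k$. Divide $\N$ into consecutive blocks $N_k$ with lengths $n_k$ so large that, with $b_k=2^{n_1+\dots+n_{k-1}}$,
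\[
 b_ke^{-\kappa_kn_k}\leq2^{-k},\qquad e^{-n_k(\rho_k-\tau_k)^2/2}\leq2^{-k}.
\]
For $A\subseteq\N$, let $\mu_A$ be the product probability whose coordinates in $N_k$ have mean $\rho_k$ if $k\in A$, and mean zero otherwise. Let $S_A$ be convolution by $\mu_A$. For $A\in\A$, set
\[
 h_k(x,y)=\frac1{n_k}\sum_{i\in N_k}x_iy_i,\qquad
 Y_A=\{(x,y):h_k(x,y)\geq\tau_k\text{ for all large }k\in A\}.
\]
Hoeffding's inequality and the Borel--Cantelli lemma give $\Gamma_{S_A}(Y_A)=1$.

We first check that every $D\in\D$ avoids $Y_A$. For bounded $f,g$, the functions $y_if(y)$ are weakly null in $L^1$, so $\int g(x)f(y)x_iy_i\,d\Gamma_D\to0$. The products $g(x)f(y)$ span a dense subspace of $L^1(|\Gamma_D|)$. Hence $x_iy_i\to0$ weak-star in $L^\infty(|\Gamma_D|)$, and the same is true of $h_k$. On $Y_A$ we have $\liminf_{k\in A}h_k\geq1/4$, so Fatou's lemma gives $|\Gamma_D|(Y_A)=0$.

Next let $B\in\A\setminus\{A\}$ and $k\in A\setminus B$, and let $U,V$ be $c$-tame. We have $\mu_B\leq b_k\mu_{B\cap(k,\infty)}$. All coordinate means of $\mu_{B\cap(k,\infty)}$ lie in $[0,\rho_{k+1}]$, so it is the convolution of the product measure of constant mean $\rho_{k+1}$ with another probability. Bonami's and H\"older's inequalities give
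\[
 \int f(x)f(y)\,d\Gamma_{US_BV}(x,y)\leq c^2b_k\|f\|_{p_k}^2\qquad(f\geq0).
\]
Apply this to $f(x)=\prod_{i\in N_k}(1+s_ku_ix_i)$ and average over $u\in\{-1,1\}^{N_k}$. The integrand becomes
\[
 \prod_{i\in N_k}(1+s_k^2x_iy_i)\geq\exp\bigl(n_k(s_k^2h_k(x,y)-s_k^4)\bigr),
\]
while $\|f\|_{p_k}^2=\exp(n_k(\tau_ks_k^2-s_k^4-\kappa_k))$. Thus
\[
 \Gamma_{US_BV}\{h_k\geq\tau_k\}\leq c^2b_ke^{-\kappa_kn_k}\leq c^22^{-k}.
\]
Since $A\setminus B$ is infinite, $US_BV$ avoids $Y_A$. By Lemma~\ref{lem:tame}, this holds for all $U,V\in\B(X)$. In particular, $S_B$ generates a proper ideal, so $S_B\in\M$. Now apply Lemma~\ref{lem:wide}.
\end{proof}

The counting step and the moment estimate in the next proof are those of \cite[Lemma~2.1 and Theorem~3.1]{JPS}. There they are applied to $\Lambda(p)$-sets with a fixed exponent. We instead let the order of independence grow with the block, which makes the resulting ideals incomparable.

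\begin{proposition}
The inclusion $\K\subseteq\W$ is wide.
\end{proposition}
\begin{proof}
Put $d_0=1$. Using Lemma~\ref{lem:random}(i) with $|F|=1$, choose increasing integers $d_k\geq d_1^2+\dots+d_{k-1}^2$ and sets $\Lambda_k$ of $d_k^2$ characters of $\Delta_k=\Z_2^{d_k}$, so that no nonempty product of at most $2d_{k-1}$ distinct members of $\Lambda_k$ is trivial. Regard them as characters of $\Delta=\prod_k\Delta_k$, and write $\Lambda_A=\bigcup_{k\in A}\Lambda_k$. The members of $\Lambda_{(k,\infty)}$ are then $2d_k$-wise independent symmetric signs.

Take contractions $J:\ell^1(\Lambda_\N)\to X$ and $Q:X\to\ell^1(\Lambda_\N)$ with $QJ=\Id$, and let $(e_\gamma)$ be the unit vectors. Define
\[
 T_Af=\sum_{\lambda\in\Lambda_A}(Qf)_\lambda\,\lambda,\qquad
 \psi_k(T)=d_k^{-2}\sum_{\gamma\in\Lambda_k}\int\gamma\,TJe_\gamma\,dm.
\]
The operator $T_A$ factors through $L^2$, so it is weakly compact. We have $\|\psi_k\|\leq1$, and $\psi_k(T_A)=1$ for $k\in A$. The closed subspace $\{T:\lim_{k\in A}\psi_k(T)=0\}$ thus omits $T_A$, and it contains $\K$ by the Riemann--Lebesgue lemma. By Lemma~\ref{lem:wide}, it remains to prove that $\psi_k(UT_BV)\to0$ as $k\to\infty$ outside $B$, for contractions $U,V$.

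Fix $\delta>0$. Say that characters $\lambda,\gamma$ are \emph{linked} if $|\int\gamma\,U\lambda\,dm|>\delta$. All the functions $U\lambda$ are dominated by $|U|1$. So there is $c>0$ such that each is within $\delta/2$ in $L^1$ of a function bounded by $c$. By Bessel's inequality, each $\lambda$ is linked to at most $N=4c^2/\delta^2$ characters $\gamma$.

Suppose that $k\notin B$ and $|\psi_k(UT_BV)|>2\delta$. Since
\[
 |\psi_k(UT_BV)|\leq d_k^{-2}\sum_{\gamma\in\Lambda_k}\sup_{\lambda\in\Lambda_B}\Bigl|\int\gamma\,U\lambda\,dm\Bigr|,
\]
at least $\delta d_k^2$ members of $\Lambda_k$ are linked to members of $\Lambda_B$. The blocks before the $k$th contain at most $d_k$ characters. Hence there are $n\geq\delta d_k^2/N-d_k$ distinct $\lambda_1,\dots,\lambda_n\in\Lambda_{(k,\infty)}$, with each $\lambda_i$ linked to some $\gamma_i\in\Lambda_k$.

For suitable unimodular $c_i$, the function $h(x_k,y)=\sum_ic_i\gamma_i(x_k)\lambda_i(y)$ satisfies $\int h\,d\Gamma_U\geq\delta n$. Put $q=2d_k$. Since $q$ is even and the $\lambda_i$ are $q$-wise independent, the $q$th absolute moment of $h(b,\cdot)$ equals that of a Rademacher sum. Khintchine's inequality gives $\|h(b,\cdot)\|_q\leq\sqrt{qn}$ for every $b\in\Delta_k$. As $\|\nu_y^U\|\leq1$,
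\[
 \delta n\leq\int\max_{b\in\Delta_k}|h(b,y)|\,dm(y)
 \leq\Bigl(\sum_{b\in\Delta_k}\|h(b,\cdot)\|_q^q\Bigr)^{1/q}\leq2\sqrt{d_kn}.
\]
Thus $\delta d_k^2/N-d_k\leq n\leq4d_k/\delta^2$, which is impossible for large $k$.
\end{proof}

\section{Nonseparable $L^1$ spaces}\label{sec:transfer}

Let $\lambda$ be a finite measure that is not purely atomic, and let $Z=L^1(\lambda)$. Define $\I_\xi(Z)$ from the Dunford--Pettis operators on $Z$ as before. Conditional expectation onto a countably generated atomless subalgebra of the atomless part gives positive contractions $J:X\to Z$ and $Q:Z\to X$ with $QJ=\Id$.

The difficulty noted in \cite[Section~6]{N} is that a compressed product still passes through the whole of $Z$. It can be removed one factor at a time.

\begin{theorem}\label{thm:transfer}
For every ordinal $\xi$ and every $T\in\B(X)$,
\[
 \dist(JTQ,\I_\xi(Z))=\dist(T,\I_\xi).
\]
Parts \textup{(a)--(c)} of Theorem~\ref{thm:powers} hold with $Z$ in place of $X$.
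\end{theorem}
\begin{proof}
We prove by induction on $\xi$ that
\begin{equation}\label{eq:transfer}
 J\I_\xi Q\subseteq\I_\xi(Z),\qquad V\I_\xi(Z)U\subseteq\I_\xi
\end{equation}
for all bounded $U:X\to Z$ and $V:Z\to X$. Only the successor step needs an argument. The first inclusion follows from $JSDQ=(JSQ)(JDQ)$.

For the second, let $S\in\I_\xi(Z)$ and let $D$ be Dunford--Pettis on $Z$. The range of $DU$ is separable, so it lies in the $L^1$ space $Y\subseteq Z$ of a countably generated sub-$\sigma$-algebra. A separable $L^1$ space is isomorphic to a complemented subspace of $X$. Choose $i:Y\to X$ and $p:X\to Y$ with $pi=\Id_Y$. Then
\[
 VSDU=(VSp)(iDU).
\]
The first factor lies in $\I_\xi$ by induction, and the second lies in $\D$. This proves \eqref{eq:transfer}.

The maps $T\mapsto JTQ$ and $S\mapsto QSJ$ therefore induce contractions between the corresponding quotients, and the second is a left inverse of the first. This gives the distance formula and parts (a) and (b).

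For (c), associate with a closed ideal $\I_{\theta+1}\subseteq\J\subseteq\I_\theta$ the closed ideal
\[
 \widetilde\J=\{S\in\I_\theta(Z):VSU\in\J\text{ for all }U:X\to Z,\ V:Z\to X\}.
\]
It contains $\I_{\theta+1}(Z)$, and for $T\in\I_\theta$ it contains $JTQ$ exactly when $T\in\J$. So $\J\mapsto\widetilde\J$ is an order embedding.
\end{proof}

With $\xi=2$, Theorem~\ref{thm:transfer} also carries the exact distance formula of \cite[Theorem~1.2]{N} to every such $Z$.

\section{Further questions}

We have shown that $\I_{\omega_1}=\clspan\,\I_{\omega_1}\D$, but not that $\I_{\omega_1}$ equals its own closed square. By Corollary~\ref{cor:ai}, it is the only nonzero power of $\D$ that could have a right approximate identity. We do not know whether it has one, or whether it is generated by the projections it contains.

At infinite ordinals our definition adds new factors on the right. We have not compared the resulting ideals with those obtained by adding factors on the left.

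Finally, the stabilization argument uses separability. For nonseparable $Z$, Theorem~\ref{thm:transfer} shows that the powers decrease for at least $\omega_1$ steps. Whether they can continue to decrease beyond $\omega_1$ is not decided here.

\begin{thebibliography}{99}
\bibitem{Ac} A. Acuaviva, preprint on complemented subspaces of $L^1[0,1]$ (2026), as cited in \cite{N}.
\bibitem{AR} N. Alon and Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.
\bibitem{Bo} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.
\bibitem{CM} D. Cenzer and R. D. Mauldin, \emph{Inductive definability: measure and category}, Adv. Math. \textbf{38} (1980), 55--90.
\bibitem{Gh} M. Ghandehari, \emph{Amenability properties of Rajchman algebras}, Indiana Univ. Math. J. \textbf{61} (2012), 1369--1392.
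\bibitem{JPS} W. B. Johnson, G. Pisier and G. Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. \textbf{376} (2020), 693--705; arXiv:1811.06571.
\bibitem{JS21} W. B. Johnson and G. Schechtman, \emph{The number of closed ideals in $L(L_p)$}, Acta Math. \textbf{227} (2021), 103--113.
\bibitem{JS} W. B. Johnson and G. Schechtman, \emph{Approximate identities for ideals in $L(L^p)$}, arXiv:2402.13438.
\bibitem{Ka} N. J. Kalton, \emph{The endomorphisms of $L_p$ $(0\leq p\leq1)$}, Indiana Univ. Math. J. \textbf{27} (1978), 353--381.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.
\bibitem{N} A. Nasseri, \emph{Large ideals in $\B(L^1(0,1))$}, arXiv:2609.18348.
\bibitem{Ro} H. P. Rosenthal, \emph{Convolution by a biased coin}, The Altgeld Book 1975/76, University of Illinois.
\bibitem{V} N. Th. Varopoulos, \emph{Sets of multiplicity in locally compact abelian groups}, Ann. Inst. Fourier \textbf{16} (1966), 123--158.
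\end{thebibliography}
\end{document}
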